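# Smooth densities for Gaussian rough differential equations under a sharp nondegeneracy condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $dY_t=V(Y_t)\,d\mathbf X_t+V_0(Y_t)\,dt$ under Hörmander's condition, where $X$ is a Gaussian process whose covariance has Hölder-controlled $\rho$-variation for some $\rho<2$. We show that $Y_t$ has a smooth density if the Cameron–Martin space contains, for each short interval $I$ near time zero, a step across $I$ of bounded $r$-variation, $1/r+1/\rho>1$, and of norm at most $C\exp(C|I|^{-a})$ with $a<1/\rho$. The statement is false for $a=1/\rho$. We assume no complementary Young regularity, no sign condition on covariances and no roughness of $X$. In particular, the theorem of Cass, Hairer, Litterer and Tindel holds under their nondeterminism condition alone, with any index $\alpha<3/\rho$. This range is optimal when $\rho=1$.

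## 1. Introduction

Hörmander's bracket condition describes how noise spreads through a system of vector fields. Once Brownian motion is replaced by another Gaussian process, one also has to ask how much randomness the noise must supply. We address this question for
$$dY_t=\sum_{i=1}^dV_i(Y_t)\,d\mathbf X^i_t+V_0(Y_t)\,dt,\qquad Y_0=y_0\in\mathbb R^e,\tag{1.1}$$
where $V_0,\dots,V_d\in C_b^\infty$ and $\mathbf X$ is the natural rough path lift of a Gaussian process $X$.

For fractional Brownian motion, smoothness of the density was proved by Baudoin and Hairer [1] for $H>1/2$ and by Hairer and Pillai [12] for $H>1/3$. Cass and Friz [2] obtained existence of a density for a general class of Gaussian signals. The general smoothness theorem is due to Cass, Hairer, Litterer and Tindel [3, Theorem 3.5], with Malliavin differentiability supplied by Inahama [13]. In addition to Hölder-controlled $\rho$-variation of the covariance, it requires i.i.d. components and three further properties:

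- complementary Young regularity of $X$ and its Cameron–Martin space;
- a lower bound $c(t-s)^\alpha$, with $\alpha<2/\rho$, for the variance of $X_t-X_s$ given the increments outside $[s,t]$;
- nonnegativity of certain conditional covariances.

Friz, Gess, Gulisashvili and Riedel [5] derived the first property from finite mixed $(1,\rho)$-variation, and verified the hypotheses of [3] in new examples. Gess, Ouyang and Tindel [10] proved density bounds under assumptions of the same kind. Gassiat and Klose [9] showed that a controlled form of complementary regularity already implies the existence of a lift. We know of no general smoothness theorem for (1.1) that dispenses with these hypotheses.

In this article we replace all three by one condition on the Cameron–Martin space, and we determine the critical exponent in that condition. The argument has three parts.

(i) *A substitute for Norris' lemma.* Differentiating a pulled-back vector field in an earlier Cameron–Martin direction produces a Lie bracket. We do this in many disjoint blocks of time. Causality makes the resulting matrix of derivatives triangular, and integration by parts then gives small-ball bounds of arbitrarily high order. Roughness of $X$ is never used.

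(ii) *A lower bound at a logarithmic time scale.* To exclude eigenvalues of size $\varepsilon$ we only use times of order $(\log 1/\varepsilon)^{-\rho-}$. This is why exponentially large Cameron–Martin norms are admissible. At this scale the brackets are analysed by a Taylor expansion in a free Lie algebra, in the tradition of [14] and [2].

(iii) *Moments of the Jacobian for every $\rho<2$.* We follow the isoperimetric method of Cass, Litterer and Lyons [4]. The terms of the translated signature that are linear in the shift are estimated probabilistically, and the remaining terms are regular enough for Young's argument. This removes the need for complementary regularity. For higher Malliavin derivatives we use Inahama's device of an independent copy [13].

Section 2 collects preliminaries and Section 3 states the results. Section 4 verifies our condition in examples and gives the counterexamples. Parts (i), (ii) and (iii) occupy Sections 5, 6 and 7, and they are combined in Section 8.

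## 2. Rough paths and Gaussian processes

Let $X=(X^1,\dots,X^d)$ be a continuous centred Gaussian process on $[0,T]$ with independent components and $X_0=0$. Write $R^i$ for the covariance of $X^i$, $\mathcal H^i$ for its Cameron–Martin space, and $\mathcal H=\bigoplus_i\mathcal H^i$. We set $x_{s,t}=x_t-x_s$ and
$$V_\rho(R^i;[s,t]^2)^\rho=\sup_{(t_j),(t'_k)}\sum_{j,k}\big|E\,X^i_{t_j,t_{j+1}}X^i_{t'_k,t'_{k+1}}\big|^\rho,$$
where the supremum is over pairs of partitions of $[s,t]$.

**Condition A.** There are $\rho\in[1,2)$ and $K<\infty$ such that $V_\rho(R^i;[s,t]^2)\le K(t-s)^{1/\rho}$ for all $i$ and all $s<t$.

Let $p\in(2\rho,4)$ and $\gamma=1/p$. For a Lipschitz path $x$, let $S^k_{s,t}(x)$ be its $k$th iterated integral, and put
$$\|x\|_\gamma=\max_{k\le3}\sup_{s<t}\frac{|S^k_{s,t}(x)|^{1/k}}{(t-s)^\gamma},\qquad [x]_{p;I}^p=\max_{k\le3}\sup_{(t_j)\subset I}\sum_j|S^k_{t_j,t_{j+1}}(x)|^{p/k}.$$
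The ordinary $r$-variation of a path on $I$ is denoted by $\|\cdot\|_{r;I}$. We write $X^n$ and $h^n$ for the piecewise linear interpolations of $X$ and $h$ on the dyadic grid of level $n$. Interpolation does not increase the $r$-variation over the whole interval.

We use four standard facts.

**(G1)** For $h\in\mathcal H^i$ one has $\|h\|_{\rho;[s,t]}\le|h|_{\mathcal H}V_\rho(R^i;[s,t]^2)^{1/2}$ [6, Proposition 17].

**(G2)** Let $Z$ satisfy Condition A. Any piecewise linear interpolation $Z'$ of $Z$ on a uniform grid satisfies it with constant $CK$, and
$$P(\|Z'\|_\gamma>\lambda)\le C\exp(-c\lambda^2/K).$$
Here $c,C$ depend only on $\rho,\gamma,T$ and the dimension. The lifts of $Z^n$ converge in probability, in $p$-variation, to the natural lift of $Z$. See [7, Chapter 15], together with [8].

**(R1)** Let $\phi$ be the flow of (1.1) over an interval $I$, driven by a Lipschitz path $x$ with $[x]_{p;I}+|I|\le B$. Then $\phi-\mathrm{id}$ and the derivatives of $\phi$ and $\phi^{-1}$ of each positive order are bounded by constants depending only on $B$, $p$, the order and the vector fields [7, Chapter 10 and Proposition 11.11].

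**(R2)** Let $z$ be Lipschitz on $[0,L]$ with $\|z\|_\gamma\le B$. Let $\psi$ be the flow of $d\psi=\sum_jU_j(\psi)\,dz^j$, where the $U_j$ lie in a fixed bounded subset of $C_b^\infty$. Suppose that the real path $f$ is obtained from the paths $\partial^\nu\psi_u(y_0)$ and $(\nabla\psi_u(y_0))^{-1}$ by finitely many compositions with smooth functions and indefinite integrations against $z$. Then there is a path $f'$ such that
$$|f_u|+|f'_u|\le C,\qquad|f'_{u,v}|\le C|v-u|^\gamma,\qquad|f_{u,v}-f'_uz_{u,v}|\le C|v-u|^{2\gamma}.\tag{2.1}$$
The constant depends only on $B,L,\gamma,y_0$, the bounded set and the operations used. This is the stability of controlled paths under composition and integration [11], combined with (R1).

From Section 5 onwards we take $T=1$ and work with the ordinary differential equation driven by $X^n$, with all estimates uniform in $n$. Its flow is denoted by $\phi_t$, and we set
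$$Y^n=\phi_1(y_0),\qquad J^n=\nabla\phi_1(y_0),\qquad\phi_t^*W=(\nabla\phi_t)^{-1}\,W\circ\phi_t.$$
For $k\in\mathcal H$ define the random vector field
$$A(k)=\sum_{i=1}^d\int_0^1\phi_u^*V_i\;dk^{n,i}_u .$$
The Malliavin derivative $D_k$ acts by shifting $X^n$ in the direction $k^n$. Variation of constants gives
$$D_kY^n=J^nA(k)(y_0).\tag{2.2}$$

Suppose that $dk$ is supported in an interval $[s,t]$ whose endpoints are grid points. Then $D_k\phi_u=0$ for $u\le s$, and $D_k\phi_u=\nabla\phi_u\,A(k)$ for $u\ge t$. In the second case the variation is a precomposition with the flow of $A(k)$, so that $D_k(\phi_u^*W)=[A(k),\phi_u^*W]$. Consequently, if $dk'$ is supported in a later interval of the same kind,
$$D_kA(k')=[A(k),A(k')],\qquad D_{k'}A(k)=0.\tag{2.3}$$

## 3. Statement of the main theorem

A *step across* $I=[s,t]$ is a path that equals $0$ on $[0,s]$ and $1$ on $[t,T]$. Our nondegeneracy assumption asks that such paths be admissible shifts of the noise.

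**Condition B.** There are $\tau\in(0,T]$, $C_*<\infty$ and $r\in[1,\infty)$ with $1/r+1/\rho>1$ such that, for every $i$ and every interval $I\subset[0,\tau]$ of positive length, $\mathcal H^i$ contains a step $h^i_I$ across $I$ with $\|h^i_I\|_{r;I}\le C_*$.

We say that Condition B holds *with exponent* $a>0$ if the steps can be chosen so that, in addition,
$$|h^i_I|_{\mathcal H}\le C\exp(C|I|^{-a}).$$

**Condition C (Hörmander).** The fields $V_1,\dots,V_d$, together with all iterated brackets of length at least two of $V_0,\dots,V_d$, span $\mathbb R^e$ at $y_0$.

**Theorem 3.1.** *Assume Conditions A, B and C, and let $t\in(0,T]$.*

1. *$Y_t$ belongs to $\mathbb D^\infty(\mathbb R^e)$ and has a density.*
2. *If Condition B holds with an exponent $a<1/\rho$, then the inverse of the Malliavin matrix of $Y_t$ has moments of all orders, and the density of $Y_t$ is a Schwartz function.*

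The restriction on $a$ cannot be relaxed. Nor can it be replaced by the assumption that $X$ has full support.

**Theorem 3.2.** *For every $\rho\in[1,2)$ there is a process $X$ on $[0,1]$, with two i.i.d. components and full support, which satisfies Condition A and satisfies Condition B with $r=1$ and $a=1/\rho$, and for which the following holds. There are $C_b^\infty$ vector fields on $\mathbb R^2$, elliptic at $y_0$, such that $Y_t$ has no locally bounded density for any $t\in(0,1]$.*

To compare Theorem 3.1 with [3], let $\mathcal G^i_{s,t}$ be the $\sigma$-algebra generated by the increments of $X^i$ in $[0,s]$ and in $[t,T]$. Put
$$v^i(s,t)=\operatorname{Var}(X^i_{s,t}\mid\mathcal G^i_{s,t}).$$

**Corollary 3.3.** *Assume Conditions A and C. Then $Y_t$ has a smooth density for every $t\in(0,T]$, provided that for some $\tau>0$ each component $X^i$ has one of the following properties. In (a) and (b), the intervals range over $[u,v]\subset[s,t]\subset[0,\tau]$.*

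*(a) $v^i(s,t)\ge c(t-s)^\alpha$ for some $\alpha<3/\rho$.*

*(b) $\operatorname{Cov}(X^i_{s,t},X^i_{u,v}\mid\mathcal G^i_{s,t})\ge0$, and $v^i(s,t)\ge c\exp(-C(t-s)^{-a})$ for some $a<1/\rho$.*

*(c) $\mathcal H^i$ contains $\int_0^\cdot g$ for every $g\in C^\infty(\mathbb R)$ supported in $[0,\tau]$.*

*(d) $X^i$ is the restriction of a process with stationary increments, and the spectral measure of its derivative dominates $m(\xi)\,d\xi$, where $\int e^{-|\xi|^b}m(\xi)^{-1}d\xi<\infty$ for some $0<b<1/(1+\rho)$.*

Each of (a) and (b) contains the main theorem of [3]. Part (a) discards the sign condition and enlarges the range of $\alpha$. Part (b) keeps the sign condition and allows exponentially small conditional variances. Some restriction on $\alpha$ is necessary in (a).

**Proposition 3.4.** *For every $\rho\in[1,2)$ there are a real process satisfying Condition A and $v(s,t)\ge c(t-s)^{2+1/\rho}$ on $[0,T]$, and $C_b^\infty$ vector fields on $\mathbb R$ with $V_1(y_0)\ne0$, for which $Y_T$ is deterministic.*

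**Remark 3.5.** For $\rho=1$, the range $\alpha<3$ in (a) is therefore optimal. For $\rho>1$ we do not know whether a bound on $v^i$ alone suffices when $3/\rho\le\alpha<2+1/\rho$. We also do not claim that Condition B is necessary for an individual process.

## 4. Examples

### 4.1. Verification of Condition B

*Proof of Corollary 3.3.* We check Condition B, with an exponent less than $1/\rho$, for a single component, and drop the index $i$. For different components one takes the largest values of $r$ and $a$. We may assume that $\tau\le1$.

For $I=[s,t]$ with $v(s,t)>0$, put $\eta=X_{s,t}-E[X_{s,t}\mid\mathcal G_{s,t}]$ and
$$g_I(u)=E[\eta X_u]/v(s,t).$$
Since $\eta$ is orthogonal to the increments outside $I$, the path $g_I$ is a step across $I$. Moreover,
$$|g_I|_{\mathcal H}=v(s,t)^{-1/2},\qquad g_I(v)-g_I(u)=\frac{\operatorname{Cov}(X_{s,t},X_{u,v}\mid\mathcal G_{s,t})}{v(s,t)}.$$

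*Case (b).* The path $g_I$ is nondecreasing, so it is a suitable step with $r=1$.

*Case (a).* By (G1) we have $\|g_I\|_{\rho;I}\le C|I|^{-\beta}$, where $\beta=\alpha/2-1/(2\rho)\in[0,1/\rho)$. Choose $r$ with
$$1-1/\rho<1/r<\min(1-\beta,1/\rho).$$
Cut $I$ into $M$ equal intervals $I_l$, and put $h=M^{-1}\sum_lg_{I_l}$. Let $\bar h$ be the step that is linear on $I$. The difference $h-\bar h$ vanishes at the division points, and $r>\rho$. Hence
$$\|h-\bar h\|_{r;I}^r\le2^{r-1}\sum_l\|h-\bar h\|^r_{r;I_l}\le CM^{1-r(1-\beta)}|I|^{-\beta r}.$$
Since $r(1-\beta)>1$, this is at most $1$ for some $M\le C|I|^{-C}$. Then $\|h\|_{r;I}\le2$ and $|h|_{\mathcal H}\le C(M/|I|)^{\alpha/2}$. Thus Condition B holds with every positive exponent.

*Case (c).* By the closed graph theorem, $|\int_0^\cdot g|_{\mathcal H}\le C\|g\|_{C^k}$ for some $k$. Rescaling a smooth probability density gives monotone steps of norm at most $C|I|^{-k-1}$.

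*Case (d).* Let $h'$ be smooth and compactly supported in $[0,T]$, with $h_0=0$. For a step function $f$, the Plancherel and Cauchy–Schwarz inequalities give
$$\Big|\int f\,dh\Big|^2\le C\,E\Big(\int f\,dX\Big)^2\int|\widehat{h'}|^2m^{-1}\,d\xi.$$
Therefore
$$|h|_{\mathcal H}^2\le C\int|\widehat{h'}|^2m^{-1}\,d\xi.\tag{4.1}$$
Choose $b'\in(b,1)$ with $a:=bb'/(b'-b)<1/\rho$. This is possible because $b/(1-b)<1/\rho$. Take a Gevrey probability density $\chi$ supported in $[0,1]$, with $|\hat\chi(\xi)|\le Ce^{-|\xi|^{b'}}$, and let $h'$ be its rescaling to $I$. Then
$$|h|_{\mathcal H}^2\le C\sup_\xi\exp\big(|\xi|^b-2|I|^{b'}|\xi|^{b'}\big)\le C\exp(|I|^{-a}).\qquad\square$$

**Example 4.1.** Case (d) includes fractional Brownian motion for every $H\in(1/4,1)$, and all Matérn processes with $C^1$ paths. Case (c) includes iterated integrals in time of Brownian motion. Processes with $C^1$ paths are not Hölder rough, so the Norris lemmas of [3, 12] do not apply to them.

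**Example 4.2.** Adding an independent process that satisfies Condition A preserves Conditions A and B, with the same exponent. Indeed, it enlarges $\mathcal H$ and decreases the norm.

For instance, let each component be $B^H+\xi W$, where $1/4<H<1/3$, $\xi$ is an independent standard Gaussian variable, and $W$ is a Weierstrass function of Hölder exponent $2H$ with $W_0=0$. Theorem 3.1 applies with $\rho=1/(2H)$. Complementary Young regularity fails, because $W\in\mathcal H^i$ and $2H+H<1$.

### 4.2. Counterexamples

*Proof of Theorem 3.2.* Put $g(t)=t^{1/(2\rho)}$ and $\varsigma(t)=\exp(-t^{-1/\rho})$. With independent standard Gaussian variables $\xi^i$ and Brownian motions $B^i$, let
$$X^i_t=\xi^ig(t)+N^i_t,\qquad N^i_t=\int_0^t\varsigma(s)B^i_s\,ds,\qquad i=1,2.$$
Condition A holds because $g_{s,t}^2\le(t-s)^{1/\rho}$ and the covariance of $N^i$ has a bounded mixed derivative.

Every smooth $h$ vanishing near $0$ lies in $\mathcal H^i$, with $|h|_{\mathcal H}\le\|(h'/\varsigma)'\|_{L^2}$. Hence $X$ has full support. Taking for $h'$ a rescaled bump in the right half of $I$ gives a monotone step of norm at most $C\exp(C|I|^{-1/\rho})$.

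Choose $G\in C_c^\infty((-\frac12,\frac12))$ with $G(0)=0$ and $G'(0)=1$. Choose $U\in C_c^\infty(\mathbb R)$ with $U(y)=1-y^2$ on $[-1,1]$. Let $y_0=0$, $V_0=0$ and
$$V_1=G'(\operatorname{artanh}y_2)\,\partial_1,\qquad V_2=U(y_2)\,\partial_2,$$
where $V_1$ is extended by zero. These fields are elliptic at the origin. Since $X$ has bounded variation,
$$Y^1_t=\int_0^tG'(X^2_s)\,dX^1_s,\qquad Y^2_t=\tanh X^2_t.$$

For $0<\delta\le t$ put $\lambda=1+\frac12\delta^{-1/(2\rho)}$, and consider the event
$$E_\delta=\{|\xi^1|\le1,\ \xi^2\ge\lambda,\ \|B^1\|_\infty\le1,\ \|B^2\|_\infty\le1\}.$$
For small $\delta$ we have $P(E_\delta)\ge\exp(-\frac12\delta^{-1/\rho})$. On $E_\delta$,
$$X^2_s\ge(\lambda-1)g(s)\ge\tfrac12\qquad\text{for } s\ge\delta.$$
With $\vartheta=\xi^1/\xi^2\in[-1,1]$ we have $X^1=\vartheta X^2+N^1-\vartheta N^2$. Since $G(X^2_t)=G(0)=0$ on $E_\delta$, it follows that
$$|Y^1_t|=\Big|\int_0^\delta G'(X^2_s)\,d(N^1-\vartheta N^2)_s\Big|\le C\varsigma(\delta).$$
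Thus $Y_t$ belongs to $[-C\varsigma(\delta),C\varsigma(\delta)]\times[-1,1]$ with probability at least $\varsigma(\delta)^{1/2}$. Letting $\delta\to0$ shows that $Y_t$ has no density that is bounded on $[-1,1]^2$. $\square$

*Proof of Proposition 3.4.* Let $Z$ be a fractional Brownian motion with $H=1/(2\rho)$, and let $X$ be $Z$ conditioned on $\int_0^Te^s\,dZ_s=0$. The covariance of $X$ is $R_Z-g\otimes g$ for a unit vector $g\in\mathcal H_Z$. Condition A therefore follows from (G1). The Cameron–Martin space of $X$ is
$$\{h\in\mathcal H_Z:\textstyle\int e^s\,dh_s=0\},$$
with the norm of $\mathcal H_Z$.

Apply (4.1) with $m(\xi)=c|\xi|^{1-2H}$. This gives monotone steps $h_1,h_2\in\mathcal H_Z$ across the first and last thirds of $I=[s,t]$, of norm at most $C|I|^{-H}$. The numbers $m_l=\int e^u\,dh_l(u)$ satisfy $m_2-m_1\ge|I|/3$. Hence
$$h=\frac{m_2h_1-m_1h_2}{m_2-m_1}$$
is a step across $I$ in the Cameron–Martin space of $X$, of norm at most $C|I|^{-1-H}$.

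Write $h=E[\eta X_\cdot]$ with $\|\eta\|_{L^2}=|h|_{\mathcal H}$ and $\eta$ in the first chaos. Then $\eta$ is orthogonal to the increments outside $I$, so $1=E[\eta X_{s,t}]\le|h|_{\mathcal H}v(s,t)^{1/2}$. This is the required bound on $v$.

Finally, take $y_0=0$, $V_1(y)=\cos^2y$ and $V_0(y)=-\sin y\cos y$. Then $Y_t=\arctan\int_0^te^{s-t}\,dX_s$, and so $Y_T=0$. $\square$

## 5. A substitute for Norris' lemma

We begin with a localised density bound, proved by the usual integration by parts.

**Lemma 5.1.** *Let $F_1,\dots,F_M\in\mathbb D^\infty$, let $k_1,\dots,k_M$ lie in the unit ball of $\mathcal H$, and put $\Delta=\det(D_{k_l}F_i)_{i,l}$. For $\eta>0$ and $\mu\in(0,1]$,*
$$P\big(\max_i|F_i|\le\eta,\ |\Delta|\ge\mu\big)\le C\eta^M\mu^{-2M}.$$
*The constant depends only on $M$ and on upper bounds for finitely many Sobolev norms of the $F_i$.*

*Proof.* Let $\Gamma=(D_{k_l}F_i)_{i,l}$ and $u_j=\sum_l(\operatorname{adj}\Gamma)_{lj}k_l$. Then $\langle DF_i,u_j\rangle=\Delta\,\delta_{ij}$. Choose a smooth function $\chi:\mathbb R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $(-1,1)$. Writing $D^*$ for the divergence, define
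$$G_0=\chi(\Delta/\mu),\qquad G_j=D^*(G_{j-1}u_j/\Delta).$$

Recall that $D^*(Gk)=G\,D^*k-D_kG$. By induction, $G_j$ is a finite sum of terms $\mu^{-l}g(\Delta/\mu)Q$ with $l\le2j$. Here $g$ belongs to $C_b^\infty$ and vanishes on $[-\frac12,\frac12]$. The factor $Q$ is a polynomial in the variables $D^*k_l$, the numbers $\langle k_l,k_{l'}\rangle$ and iterated derivatives of the $F_i$ along the $k_l$. In particular $E|G_M|\le C\mu^{-2M}$.

Take $\psi\in C_c^\infty$ with $\psi\ge\mathbf 1_{[-1,1]}$, and let $\Psi$ be a primitive of $\psi$. Put
$$\Phi_j(x)=\prod_{i\le j}\Psi(x_i/\eta)\prod_{i>j}\psi(x_i/\eta).$$
Since $\Phi_{j-1}=\eta\,\partial_j\Phi_j$, duality gives $E[\Phi_{j-1}(F)G_{j-1}]=\eta E[\Phi_j(F)G_j]$. The probability in the statement is therefore at most
$$E[\Phi_0(F)G_0]=\eta^ME[\Phi_M(F)G_M],$$
and $\Phi_M$ is bounded. $\square$

We now describe the directions to which the lemma will be applied. Fix integers $N,L\ge1$. Consider intervals $I_{b,j}$, for $1\le b\le L$ and $1\le j\le N^2$, with dyadic endpoints and disjoint interiors, ordered in time lexicographically in $(b,j)$. We call $b$ the *block*, and we take $n$ so large that all endpoints are grid points. For each $i,b,j$, let $k^i_{b,j}\in\mathcal H^i$ have its increments supported in $I_{b,j}$.

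A *pattern* of length $m\le N$ is a sequence $\pi=((i_1,j_1),\dots,(i_m,j_m))$ with $i_l\in\{1,\dots,d\}$ and $j_1<\dots<j_m$. For a unit vector $v\in\mathbb R^e$, put
$$F_{b,\pi}=\Big\langle v,\big[A(k^{i_1}_{b,j_1}),[\dots,[A(k^{i_{m-1}}_{b,j_{m-1}}),A(k^{i_m}_{b,j_m})]\dots]\big](y_0)\Big\rangle.\tag{5.1}$$
Let $\mathcal C^n$ be the Malliavin matrix of $Y^n$, and let $\tilde{\mathcal C}^n=(J^n)^{-1}\mathcal C^n(J^n)^{-\top}$.

**Proposition 5.2.** *Assume Condition A, and fix $N$ and $q\ge1$. There are $L$, $\theta>0$ and $C$ such that, whenever all the $k^i_{b,j}$ have norm at most $1$ and $0<\varepsilon<1$,*
$$P\Big(\langle v,\tilde{\mathcal C}^nv\rangle\le4\varepsilon\ \text{ and }\ \max_\pi|F_{b,\pi}|>\varepsilon^\theta\text{ for every }b\le L\Big)\le C\varepsilon^q.$$
*The constants do not depend on $n$, $v$, the intervals or the directions.*

*Proof.* Let $\pi'$ be obtained from $\pi$ by deleting its first entry. By (2.3) and the Jacobi identity,
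$$D_{k^{i_1}_{b,j_1}}F_{b,\pi'}=F_{b,\pi},\qquad D_{k^i_{b',j}}F_{b,\pi}=0\quad\text{for }b'>b.\tag{5.2}$$
By (2.2), each $F_{b,\pi}$ is thus an iterated derivative, along vectors of norm at most $1$, of a variable of the form $\langle v,(J^n)^{-1}D_kY^n\rangle$. Proposition 7.2 below, whose proof is independent of this section, shows that all its Sobolev norms are uniformly bounded.

Define recursively
$$\theta_1=\tfrac13,\qquad M_m=\lceil(q+1)/\theta_m\rceil,\qquad\theta_{m+1}=1/(2M_m^2).$$
Put $\theta=\theta_N$ and $L=1+\sum_{m<N}M_m$. The sequence $(\theta_m)$ is decreasing. Call a block $b$ *$m$-small* if $|F_{b,\pi}|\le\varepsilon^{\theta_m}$ for every pattern of length $m$.

We may assume that $\varepsilon$ is small. If $\langle v,\tilde{\mathcal C}^nv\rangle\le4\varepsilon$, then (2.2) gives $|F_{b,\pi}|\le2\varepsilon^{1/2}\le\varepsilon^{1/3}$ for all patterns of length one. So every block is $1$-small.

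On the event in the statement, no block is $m$-small for all $m\le N$. By the choice of $L$, there is some $m<N$ for which $M=M_m$ blocks $b_1<\dots<b_M$ are $m$-small but not $(m+1)$-small. Hence there are patterns $\pi_1,\dots,\pi_M$ of length $m+1$ such that
$$|F_{b_l,\pi_l'}|\le\varepsilon^{\theta_m},\qquad|F_{b_l,\pi_l}|>\varepsilon^{\theta_{m+1}},\qquad l=1,\dots,M.\tag{5.3}$$

The number of possible choices of $m$, blocks and patterns is bounded, so we may fix one choice. Apply Lemma 5.1 with $F_l=F_{b_l,\pi'_l}$, taking for $k_l$ the direction given by the first entry of $\pi_l$ in the block $b_l$. By (5.2), the matrix of derivatives is triangular, with diagonal entries $F_{b_l,\pi_l}$. The event (5.3) therefore has probability at most
$$C\varepsilon^{M\theta_m}\big(\varepsilon^{M\theta_{m+1}}\big)^{-2M}=C\varepsilon^{M\theta_m-1}\le C\varepsilon^q.\qquad\square$$

## 6. A small-time lower bound for brackets

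We now show that, with high probability, every block contains a bracket that is not small. Assume Conditions A, B and C. Choose $p\in(2\rho,4)$ so close to $2\rho$ that
$$2\gamma+1/r>1.\tag{6.1}$$

Fix $\kappa\in(0,1/(4\rho))$. Let $m_0$ be such that brackets of length at most $m_0$ suffice in Condition C. Fix $N$ with $\kappa N\ge m_0$, and dyadic numbers $0\le u_1<\dots<u_{N^2}<1$. For a small dyadic $\zeta>0$, chosen below, and for $\sigma$ a negative power of $2$, put
$$I_{b,j}=\sigma\big(b-1+[u_j,u_j+\zeta]\big).$$

**Proposition 6.1.** *One can choose $\zeta$ so that the following holds. For every $L$ there are $c,C,\sigma_0>0$ such that, for $\sigma\le\sigma_0$ and all $n\ge n_0(\sigma)$, there is an event $\Omega_{\sigma,n}$ with*
$$P(\Omega_{\sigma,n}^c)\le C\exp(-c\,\sigma^{4\kappa-1/\rho}).$$
*On this event, the variables (5.1) formed from the steps $k^i_{b,j}=h^i_{I_{b,j}}$ satisfy*
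$$\max_\pi|F_{b,\pi}|\ge c\,\sigma^{m_0}\qquad\text{for all }b\le L\text{ and all }|v|=1.$$

The proof needs an algebraic lemma. In the free Lie algebra on $\mathfrak e_0,\dots,\mathfrak e_d$, let $\mathfrak i$ be the ideal generated by $\mathfrak e_1,\dots,\mathfrak e_d$. Let $\Pi$ be the projection onto degrees at most $N$, and fix a norm on $\Pi\mathfrak i$. Given a family $a=(a_{i,j})$ in $\Pi\mathfrak i$, write $a_\pi=[a_{i_1,j_1},[\dots,a_{i_m,j_m}]]$. Define
$$a^\circ_{i,j}=\sum_{l<N}\frac{u_j^l}{l!}\operatorname{ad}_{\mathfrak e_0}^l\mathfrak e_i.$$

**Lemma 6.2.** *There is $\eta>0$ such that, if $|a_{i,j}-a^\circ_{i,j}|\le\eta$ for all $i,j$, then $\max_\pi|\ell(\Pi a_\pi)|\ge\eta|\ell|$ for every linear form $\ell$ on $\Pi\mathfrak i$.*

*Proof.* The Lie subalgebra generated by the elements $\operatorname{ad}^l_{\mathfrak e_0}\mathfrak e_i$, with $i\ge1$ and $l\ge0$, is stable under every $\operatorname{ad}_{\mathfrak e_j}$. It therefore equals $\mathfrak i$. So $\Pi\mathfrak i$ is spanned by the projections of right-nested brackets of at most $N$ such elements, with $l<N$.

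Divide $\{1,\dots,N^2\}$ into $N$ consecutive groups of size $N$. By Vandermonde's determinant, for $j$ ranging over any one group, the $a^\circ_{i,j}$ span all the $\operatorname{ad}^l_{\mathfrak e_0}\mathfrak e_i$ with $l<N$. Using the $k$th group for the $k$th entry of a bracket shows that the $\Pi a^\circ_\pi$ span $\Pi\mathfrak i$. The claim follows by compactness of the unit sphere and continuity in $a$. $\square$

*Proof of Proposition 6.1.* Take $\sigma_0\le\tau/L$. Rescale time by $\sigma$, and on $[0,L]$ set
$$z^0_u=u,\qquad z^i_u=\sigma^{-2\kappa}X^{n,i}_{\sigma u},\qquad\psi_u=\phi_{\sigma u}.$$
Then $\psi$ is driven by $z$ along the fields $\sigma V_0$ and $\sigma^{2\kappa}V_i$. By (G2), the process $(z^1,\dots,z^d)$ satisfies Condition A with constant $C\sigma^{1/\rho-4\kappa}$.

*Step 1: The good event.* Let $h$ be one of the $dLN^2$ steps, interpolated and rescaled in time. Let $I$ be its rescaled interval. The function $Q\mapsto|Q|+\|h\|^r_{r;Q}$ is a continuous superadditive function of intervals. Hence there are nested deterministic partitions $\mathcal P_l$ of $I$ into $2^l$ intervals such that
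$$|Q|+\|h\|_{r;Q}^r\le(1+C_*^r)2^{-l}\qquad\text{for }Q\in\mathcal P_l.$$

For $Q=[u,u']$ put
$$Z_Q=\int_u^{u'}z_{u,y}\,dh_y=\int_u^{u'}h_{y,u'}\,dz_y.$$
For $i\ge1$ the variable $Z^i_Q$ is centred Gaussian. Its standard deviation is the supremum of $|\int_Qh_{y,u'}\,dk_y|$ over the unit ball of the Cameron–Martin space of $z^i$. By Young's inequality and (G1), for $Q\in\mathcal P_l$ this is at most
$$C\sigma^{1/(2\rho)-2\kappa}\,2^{-l(1/(2\rho)+1/r)}.$$

Let $\Omega_{\sigma,n}$ be the event that $\|(z^1,\dots,z^d)\|_\gamma\le1$ and that
$$|Z^i_Q|\le2^{-l(\gamma+1/r)}$$
for all the steps, all $i\ge1$, all $l\ge0$ and all $Q\in\mathcal P_l$. Since $\gamma<1/(2\rho)$, the bound on $P(\Omega^c_{\sigma,n})$ follows from (G2) and a union bound.

We work on $\Omega_{\sigma,n}$ from now on. Including the time component, we have $\|z\|_\gamma\le C$ and $|Z_Q|\le C2^{-l(\gamma+1/r)}$.

*Step 2: Integration against a step.* We claim that every path $f$ as in (R2) satisfies
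$$\Big|\int_If\,dh\Big|\le C.\tag{6.2}$$
Put $\Xi_{u,u'}=f_uh_{u,u'}+f'_uZ_{[u,u']}$. If $[u,u']\in\mathcal P_l$ is divided at $y$ in $\mathcal P_{l+1}$, then
$$\Xi_{u,y}+\Xi_{y,u'}-\Xi_{u,u'}=(f_{u,y}-f'_uz_{u,y})h_{y,u'}+f'_{u,y}Z_{[y,u']}.$$
By (2.1) and Step 1, this is $O(2^{-l(2\gamma+1/r)})$. By (6.1), the sums of $\Xi$ over $\mathcal P_l$ are therefore bounded uniformly in $l$. Since $z$ and $h$ are Lipschitz, these sums converge to $\int_I f\,dh$. This proves (6.2).

*Step 3: Expansion of the fields $A(k)$.* Let $\Theta$ be the Lie algebra homomorphism with $\Theta\mathfrak e_0=\sigma V_0$ and $\Theta\mathfrak e_i=\sigma^\kappa V_i$. It maps a bracket of length $m$ to a fixed vector field multiplied by a number that is at most $\sigma^{\kappa m}$.

For a word $w=(w_1,\dots,w_m)$ in $\{0,\dots,d\}$, let $|w|_*$ be the number of its nonzero letters. Write $\operatorname{ad}_w=\operatorname{ad}_{\mathfrak e_{w_1}}\cdots\operatorname{ad}_{\mathfrak e_{w_m}}$, and let $z^w_{s,u}$ be the corresponding iterated integral.

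Fix a block $b$ and put $s=b-1$. Iterating the identity
$$d(\psi_u^*W)=\psi_u^*[\Theta\mathfrak e_0,W]\,dz^0_u+\sigma^\kappa\sum_{j\ge1}\psi_u^*[\Theta\mathfrak e_j,W]\,dz^j_u$$
gives
$$\begin{aligned}\psi_u^*\Theta\mathfrak e_i={}&\sum_{|w|<N}\sigma^{\kappa|w|_*}z^w_{s,u}\,\psi_s^*\Theta(\operatorname{ad}_w\mathfrak e_i)\\&+\sum_{|w|=N}\sigma^{\kappa|w|_*}\int_{s<y_1<\dots<y_N<u}\psi_{y_1}^*\Theta(\operatorname{ad}_w\mathfrak e_i)\,dz^{w_1}_{y_1}\cdots dz^{w_N}_{y_N}.\end{aligned}$$

Evaluate any spatial derivative of order less than $N$ at $y_0$. Each term of the second sum is then a path as in (R2), multiplied by a number that is at most $\sigma^{\kappa(N+1)}$. Integrate against the rescaled step $h$ corresponding to $k^i_{b,j}$, and use (6.2). For all these derivatives at $y_0$, we obtain
$$\sigma^\kappa A(k^i_{b,j})=\psi_s^*\Theta a_{i,j}+O(\sigma^{\kappa(N+1)}),\tag{6.3}$$
where
$$a_{i,j}=\sum_{|w|<N}\sigma^{\kappa|w|_*}\Big(\int z^w_{s,u}\,dh_u\Big)\operatorname{ad}_w\mathfrak e_i.$$

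By (6.2), the words with $|w|_*\ge1$ contribute $O(\sigma^\kappa)$ to $a_{i,j}$. For the remaining words, integration by parts gives
$$\Big|\int(u-s)^l\,dh_u-u_j^l\Big|\le lC_*\zeta.$$
We now choose $\zeta$, independently of $L$, so that the intervals $[u_j,u_j+\zeta]$ are disjoint subsets of $[0,1]$ and these last errors contribute at most $\eta/2$. For small $\sigma$, Lemma 6.2 then applies to $(a_{i,j})$.

*Step 4: Conclusion.* Define a linear form on $\Pi\mathfrak i$ by
$$\ell(\xi)=\langle v,(\psi_s^*\Theta\xi)(y_0)\rangle.$$
Pullback commutes with brackets, and brackets of length greater than $N$ contribute $O(\sigma^{\kappa(N+1)})$. So for a pattern of length $m$, (6.3) yields
$$\sigma^{\kappa m}F_{b,\pi}=\ell(\Pi a_\pi)+O(\sigma^{\kappa(N+1)}).$$

By (R2), $|\psi_s(y_0)-y_0|\le C\sigma^{2\kappa}$, and $\nabla\psi_s(y_0)$ is bounded together with its inverse. Condition C then shows that, for small $\sigma$, one of finitely many brackets $W$ of length at most $m_0$ satisfies
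$$|\langle v,\psi_s^*W(y_0)\rangle|\ge c.$$
The corresponding element of $\Pi\mathfrak i$ is mapped by $\Theta$ to $W$ multiplied by a number that is at least $\sigma^{m_0}$. Hence $|\ell|\ge c\sigma^{m_0}$. Lemma 6.2 and the inequality $\kappa N\ge m_0$ give
$$\max_\pi|F_{b,\pi}|\ge c\sigma^{m_0}-C\sigma^{m_0+\kappa},$$
which proves the proposition. $\square$

## 7. Malliavin differentiability of the flow

Only Condition A is used in this section. The first lemma takes the place of the tail estimate of [4].

**Lemma 7.1.** *Let $Z$ satisfy Condition A on $[0,1]$, and let $p\in(2\rho,4)$. There is $C$ such that the following holds for all $n$ and all $\lambda\ge1$. Outside an event of probability at most $e^{-\lambda^2/2}$, the interval $[0,1]$ can be divided into at most $C\lambda^{p/2}$ intervals $I$ with $[Z^n]_{p;I}\le C$.*

*Proof.* Let $\mathcal H_n$ be the Cameron–Martin space of $Z^n$, which is a finite-dimensional space of Lipschitz paths. Write
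$$S^k(x+h)=\sum_{j=0}^kS^{k,j}(x,h),$$
where $S^{k,j}$ is homogeneous of degree $j$ in $h$.

*Step 1: Terms of degree at most one.* Let $\mathcal K(x)$ be the smallest constant such that
$$|S^{k,j}_{s,t}(x,h)|\le\mathcal K(x)(t-s)^{k/p}$$
for all $k\le3$, $j\le1$, $s<t$ and $|h|_{\mathcal H_n}\le1$.

Let $\tilde Z^n$ be an independent copy of $Z^n$. The operator norm of the linear map $h\mapsto S^{k,1}_{s,t}(x,h)$ is at most its Hilbert–Schmidt norm, which equals $(\tilde E|S^{k,1}_{s,t}(x,\tilde Z^n)|^2)^{1/2}$. The entries of $S^{k,1}(x,\tilde Z^n)$ are sums of entries of the signature of the pair $(x,\tilde Z^n)$. Hence
$$\mathcal K(x)^2\le C\,\tilde E\big(1+\|(x,\tilde Z^n)\|_\gamma\big)^6.$$
Applying (G2) to $(Z,\tilde Z)$, we find $K_0$, independent of $n$, with $P(\mathcal K(Z^n)\le K_0)\ge1/2$.

By Borell's inequality [7, Appendix D], with probability at least $1-e^{-\lambda^2/2}$ we can write
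$$Z^n=x+h,\qquad\mathcal K(x)\le K_0,\qquad|h|_{\mathcal H_n}\le\lambda.$$
For such a decomposition, define the control
$$\omega(s,t)=\lambda^{p/2}(t-s)+\|h\|^\rho_{\rho;[s,t]}.$$
By (G1), (G2) and $\rho<p/2$, we have $\omega(0,1)\le C\lambda^{p/2}$. So $[0,1]$ can be divided into at most $C\lambda^{p/2}$ intervals on which $\omega\le1$. On subintervals of any of these,
$$|h_{s,t}|\le\omega^{2/p},\qquad|S^{k,0}_{s,t}|\le K_0\,\omega^{k/p}\ \ (k\le3),\qquad|S^{k,1}_{s,t}|\le K_0\,\omega^{k/p}\ \ (k=2,3),\tag{7.1}$$
where $\omega=\omega(s,t)$.

*Step 2: Terms of higher degree.* Write $\delta S=S_{s,t}-S_{s,u}-S_{u,t}$. Chen's identity gives
$$\begin{aligned}\delta S^{2,2}&=h_{s,u}\otimes h_{u,t},\\\delta S^{3,2}&=x_{s,u}\otimes S^{2,2}_{u,t}+S^{2,2}_{s,u}\otimes x_{u,t}+h_{s,u}\otimes S^{2,1}_{u,t}+S^{2,1}_{s,u}\otimes h_{u,t},\\\delta S^{3,3}&=h_{s,u}\otimes S^{2,2}_{u,t}+S^{2,2}_{s,u}\otimes h_{u,t}.\end{aligned}$$
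The paths are Lipschitz, so the Riemann sums of $S^{2,2}$, $S^{3,2}$ and $S^{3,3}$ tend to zero. Since $4/p>1$, the sewing lemma shows that a bound $|\delta S|\le C\omega^{4/p}$ implies $|S|\le C\omega^{4/p}$ for each of them.

By (7.1), this applies first to $S^{2,2}$, and then to $S^{3,2}$ and $S^{3,3}$. Together with (7.1), we obtain $|S^k_{s,t}(x+h)|\le C\omega(s,t)^{k/p}$ for $k\le3$. The lemma follows by superadditivity of $\omega$. $\square$

**Proposition 7.2.** *Under Condition A, the variables $Y^n$, $J^n$ and $(J^n)^{-1}$ are bounded in every space $\mathbb D^{k,q}$, uniformly in $n$. Moreover, $Y_1\in\mathbb D^\infty(\mathbb R^e)$ and $Y^n\to Y_1$ in $\mathbb D^{1,2}$.*

*Proof.* Let $\tilde X$ be an independent copy of $X$. Choose $\chi\in C_b^\infty(\mathbb R)$ with $\chi(\epsilon)=\epsilon$ near zero. On $\mathbb R^{e+1}$ consider the system
$$dy=\sum_iV_i(y)\,dX^{n,i}+\sum_i\chi(\epsilon)V_i(y)\,d\tilde X^{n,i}+V_0(y)\,dt,\qquad d\epsilon=0.$$

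Apply Lemma 7.1 to $Z=(X,\tilde X)$. Outside an event of probability $e^{-\lambda^2/2}$, the time-one flow of this system is a composition of at most $C\lambda^{p/2}$ flows to which (R1) applies.

By Faà di Bruno's formula and induction on $l$, the derivatives of order $j\le k$ of a composition of $l$ such flows are bounded by $B_k^{\,jl}$, for a suitable constant $B_k$. The inverse Jacobian is bounded by $C^l$, and the displacement by $Cl$. All these quantities are thus at most $\exp(C_k\lambda^{p/2})$. Since $p/2<2$, they have moments of every order, uniformly in $n$.

Let $F$ be an entry of $Y^n$ or $J^n$, regarded as a smooth function of the finite-dimensional Gaussian vector $X^n$. Then
$$\partial_\epsilon^kF(X^n+\epsilon\tilde X^n)\big|_{\epsilon=0}$$
is a derivative of the enlarged flow at $(y_0,0)$. For fixed $X$ it is a polynomial of degree $k$ in $\tilde X^n$, and its component in the $k$th chaos has second moment $k!\,|D^kF|^2_{\mathcal H^{\otimes k}}$. Therefore, as in [13],
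$$k!\,|D^kF|_{\mathcal H^{\otimes k}}^2\le\tilde E\,\Big|\partial_\epsilon^kF(X^n+\epsilon\tilde X^n)\big|_{\epsilon=0}\Big|^2.$$
This proves the bounds for $Y^n$ and $J^n$. The bounds for the inverse follow from its moments and the identity $D(J^n)^{-1}=-(J^n)^{-1}(DJ^n)(J^n)^{-1}$.

By (G2) and continuity of the solution map, $Y^n\to Y_1$ in probability, and hence in every $L^q$. The uniform bounds give $Y_1\in\mathbb D^\infty$ [15, Lemma 1.5.3]. Finally, apply the inequality
$$E|DG|_{\mathcal H}^2=E[G\,D^*DG]\le C\|G\|_{L^2}\|G\|_{\mathbb D^{2,2}}$$
to the entries $G$ of $Y^n-Y_1$. This gives convergence in $\mathbb D^{1,2}$. $\square$

## 8. Smoothness of the density: proof of the main theorem

*Proof of Theorem 3.1.* Conditions A and B are preserved by restriction to $[0,t]$ and by a linear change of time. We may therefore assume that $t=T=1$. Proposition 7.2 gives $Y_1\in\mathbb D^\infty$. Let $\mathcal C$ be the Malliavin matrix of $Y_1$.

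*Step 1: The basic estimate.* Fix $q\ge1$ and $\kappa\in(0,1/(4\rho))$, and choose $m_0$, $N$ and $\zeta$ as in Section 6. Take $L$ and $\theta$ from Proposition 5.2, applied with $q+e$ in place of $q$. For $\sigma\le\sigma_0$ put
$$\Lambda_\sigma=1+\max_{i,b,j}|h^i_{I_{b,j}}|_{\mathcal H}.$$
We use the normalised directions $k^i_{b,j}=h^i_{I_{b,j}}/\Lambda_\sigma$. Suppose that $\varepsilon\in(0,1)$ satisfies
$$\varepsilon^\theta<c\,\sigma^{m_0}\Lambda_\sigma^{-N},\tag{8.1}$$
where $c$ is the constant in the lower bound of Proposition 6.1.

On $\Omega_{\sigma,n}$, every block then contains a pattern with $|F_{b,\pi}|>\varepsilon^\theta$. By Proposition 5.2, for each unit vector $v$,
$$P\big(\Omega_{\sigma,n}\cap\{\langle v,\tilde{\mathcal C}^nv\rangle\le4\varepsilon\}\big)\le C\varepsilon^{q+e}.$$

Choose an $\varepsilon$-net of the unit sphere with at most $C\varepsilon^{-e}$ points. If $\lambda_{\min}(\tilde{\mathcal C}^n)<\varepsilon$ and $\|\tilde{\mathcal C}^n\|\le1/\varepsilon$, then some $v$ in the net satisfies $\langle v,\tilde{\mathcal C}^nv\rangle^{1/2}\le2\varepsilon^{1/2}$. We also have
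$$\lambda_{\min}(\mathcal C^n)\ge\lambda_{\min}(\tilde{\mathcal C}^n)\,\|(J^n)^{-1}\|^{-2}.$$
By Proposition 7.2, each of $\|\tilde{\mathcal C}^n\|$ and $\|(J^n)^{-1}\|^2$ exceeds $1/\varepsilon$ with probability at most $C\varepsilon^q$. For large $n$ we conclude that
$$P\big(\lambda_{\min}(\mathcal C^n)<\varepsilon^2\big)\le P(\Omega^c_{\sigma,n})+C\varepsilon^q.$$

Since $\mathcal C^n\to\mathcal C$ in probability, letting $n\to\infty$ gives
$$P\big(\lambda_{\min}(\mathcal C)<\varepsilon^2\big)\le C\exp(-c\,\sigma^{4\kappa-1/\rho})+C\varepsilon^q\tag{8.2}$$
whenever (8.1) holds. The constants do not depend on $\sigma$ or $\varepsilon$.

*Step 2: Existence of the density.* In (8.2), first let $\varepsilon\to0$ with $\sigma$ fixed, and then let $\sigma\to0$. This shows that $\det\mathcal C>0$ almost surely. Assertion (1) follows from the Bouleau–Hirsch criterion [15, Theorem 2.1.2].

*Step 3: Smoothness.* Suppose that Condition B holds with exponent $a<1/\rho$. Choose $\kappa$ and $a'$ with
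$$a<a'<1/\rho-4\kappa.$$
Given a small $\varepsilon$, let $\sigma$ be the largest power of $2$ not exceeding $(\log1/\varepsilon)^{-1/a'}$. Then
$$\log\Lambda_\sigma\le C(\zeta\sigma)^{-a}=o(\log1/\varepsilon),\qquad\log(1/\sigma)=o(\log1/\varepsilon).$$
Thus (8.1) holds for all sufficiently small $\varepsilon$. On the other hand, $\sigma^{4\kappa-1/\rho}/\log(1/\varepsilon)\to\infty$, so the first term in (8.2) is $o(\varepsilon^q)$. Hence
$$P\big(\lambda_{\min}(\mathcal C)<\varepsilon^2\big)\le C\varepsilon^q.$$

Since $q$ was arbitrary, $\mathcal C^{-1}$ has moments of all orders. A random vector in $\mathbb D^\infty$ with this property has a density in the Schwartz class [15, Proposition 2.1.5]. This proves assertion (2). $\square$
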